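\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Def}{Definition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newenvironment{Proof}{\medskip\noindent\textbf{Proof.} }{\hspace*{0mm}\hfill$\Box$\medskip}
\def\E{{\mathbf E}}
\def\Prob{{\mathbf P}}
\def\eps{\varepsilon}
\def\th{\vartheta}
\def\leqm{\stackrel\times\leq}
\def\geqm{\stackrel\times\geq}
\def\eqm{\stackrel\times=}

\begin{document}

\title{\bf Prior Sensitivity of Thompson Sampling\\ for Arbitrary Model Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regret of Thompson sampling under a fixed true model is studied as a function of the prior weight $p$ of that model. Liu and Li determined this function for two arms and two models, under a smoothness assumption, and conjectured that it keeps its order for larger model classes. We prove their conjecture, without the assumption, and determine the dependence on the number of arms. For $K$ arms and $T$ rounds, the worst-case regret has the exact order
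$\sqrt{T(1-p)/p}+\sqrt{KT\log(1/p)}$, or $(1-p)T$ if this is smaller. The upper bound follows from a problem-dependent bound in terms of the weights and the positions of the false models. For Bernoulli arms with independent priors, $1/p$ can be replaced by ratios of weights of nested intervals. This gives regret $O(\sqrt{KT\log K})$ for evenly spread priors, conjugate or not. We also discuss general decision problems.
\end{abstract}

\section{Introduction}

Thompson sampling \cite{Tho33} is one of the simplest ways to act under uncertainty: Draw a model from the posterior, and play the action that is best for this model. The prior is the place where knowledge about the problem enters. Since this knowledge may be poor, one would like to know the price of a bad prior.

What is lost if the true model has prior weight $p$? For passive prediction, the total expected square loss of the Bayes mixture is at most $\ln(1/p)$ \cite{Sol78}. If the most probable model is used instead of the mixture, the loss can be of order $1/p$, even for Bernoulli classes \cite{PH06}. For Thompson sampling with $K$ arms and $T$ rounds, the regret \emph{averaged over the prior} is at most $14\sqrt{KT}$ \cite{BL13}. It is also at most $\sqrt{KTH/2}$, where $H$ is the prior entropy of the best arm \cite{RV16}. Dividing by $p$ gives bounds for the true model, such as $14\sqrt{KT}/p$. To our knowledge, these have remained the best worst-case bounds that hold for every model class.

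Liu and Li \cite{LL16} showed that in the smallest case the truth is different. For two arms and two models with bounded likelihood ratios, the worst-case regret has order $\sqrt{T/p}$ if $p$ is small, and $\sqrt{(1-p)T}$ if $p$ is close to one. They left larger classes open and conjectured that their lower bounds are still the correct order there. They also asked for problem-dependent bounds, and for an analysis of structured priors where $p$ is exponentially small but the regret is not large.

In the present work we show that the worst-case regret over all countable model classes is, within absolute constant factors,
\begin{equation}\label{eqPhi}
\Phi(T,K,p)=\min\Big\{(1-p)T,\ \sqrt{T\,\tfrac{1-p}{p}}+\sqrt{KT\log\tfrac1p}\Big\}.
\end{equation}
This has two consequences.
\begin{enumerate}
\item The conjecture of Liu and Li is true. Neither the number of models nor the size of their likelihood ratios matters.
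\item The factors $K$ and $1/p$ do not multiply. A false model that overrates its own arm is played and thereby refuted, so it costs only the logarithm of its relative weight. A false model that underrates the best arm is refuted only when somebody else plays that arm, so its relative weight enters linearly. But all models of the second kind are refuted by the same arm.
\end{enumerate}

Our method is taken from the analysis of MDL by Poland and Hutter \cite{PH06}. They sort the false parameters into shells at distance about $2^{-k}$ from the truth. Each shell is charged separately, according to its weight relative to the weight inside the shell. The result is a logarithmic complexity term plus a sum of weight ratios over the scales. Our Theorems \ref{thShell} and \ref{thNested} have the same form. The new ingredient is a bound on the number of informative observations made while the posterior odds of a shell are of a given size.

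Three further ideas are borrowed. The martingale property of the posterior odds is the basis of \cite{LL16}. Merging the models that recommend the same arm is done in \cite{RV16}. Comparing the probability of a bad pull with that of a pull of the best arm is due to Agrawal and Goyal \cite{AG13}.

Other frequentist results concern particular priors or modified algorithms. Conjugate priors are treated in \cite{KKM12,AG13,JYXX23}. For finite classes, \cite{GMM14} gives logarithmic bounds with additive terms that depend on the prior and the class. General priors are treated in \cite{JPBM23}, with a tempered posterior. Zhang \cite{Zha22} shows that the regret can be linear in the number of models, and adds an optimism term to avoid this. We always study the unmodified algorithm.

Section \ref{secOdds} contains the setup and the lemmata on posterior odds. Section \ref{secLB} gives the lower bounds. In Section \ref{secUB} we prove the problem-dependent upper bound and deduce (\ref{eqPhi}). Independent priors are the subject of Section \ref{secESW}, and Section \ref{secGC} treats general decision problems. We conclude in Section \ref{secDC}.

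\section{Posterior Odds}\label{secOdds}

There are $K\geq2$ arms and a countable class $\Theta$ of models. A model $\th$ assigns to each arm $a$ a reward distribution on $[0,1]$ with mean $\mu_a(\th)$, and it \emph{recommends} a fixed arm $a(\th)$ of largest mean. The prior weights $w(\th)$ sum to one. The rewards are generated by the \emph{true model} $\th_0\in\Theta$, and we write
\[
p=w(\th_0)\in(0,1),\qquad x=\frac{1-p}{p}.
\]
Number the arms such that $a(\th_0)=1$, and let $\mu_a=\mu_a(\th_0)$ and $\Delta_a=\mu_1-\mu_a$.

Let $H_t$ be the arms and rewards observed before round $t$, and $\pi_t$ the posterior given $H_t$. Thompson sampling draws $\th_t$ from $\pi_t$ and plays $A_t=a(\th_t)$. Its \emph{regret} is
\[
R_T=\sum_{t=1}^T\E\,\Delta_{A_t}.
\]
Probabilities and expectations refer to the true model unless stated otherwise. We write $\log$ for the binary logarithm. The relation $f\leqm g$ means $f\leq Cg$ for an absolute constant $C$, and $\geqm$ and $\eqm$ are used accordingly.

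We will follow the posterior odds of a set of false models against the truth. They are measured with the bounded functions
\[
g_s(z)=\frac{z}{z+s},\qquad s>0.
\]

\begin{Def}\label{defSep}\upshape
Let $X_t\geq0$ be a function of $H_t$, for $t\geq1$. The process $(X_t)$ is \emph{$d$-separated at arm $b$} if for all $t$ and all $s>0$, with $g=g_s(X_t)$,
\begin{equation}\label{eqSep}
\E\big[g_s(X_{t+1})\,\big|\,H_t,A_t\big]\ \leq\ g-4d^2g^2(1-g)\,\mathbf 1\{A_t=b\}.
\end{equation}
\end{Def}

Such a process is a supermartingale, as one sees by dropping the last term, multiplying by $s$ and letting $s\to\infty$.

\begin{Lemma}\label{lemSep}
The following processes are $d$-separated at $b$.
\begin{itemize}
\item[$(i)$] $X_t=\pi_t(G)/\pi_t(\th_0)$ for $G\subset\Theta$, if $\mu_b(\th)\geq\mu_b+d$ for all $\th\in G$, or $\mu_b(\th)\leq\mu_b-d$ for all $\th\in G$. For $d=0$, any $G$ is allowed.
\item[$(ii)$] $X_t=\pi_{t,b}(I)/\pi_{t,b}(J)$, in the following situation. The rewards are Bernoulli, the means have arbitrary independent priors $w_a$ on $[0,1]$, and $\pi_{t,b}$ is the posterior of the mean of arm $b$. The intervals $I$ and $J$ have distance at least $d>0$, the interval $J$ lies between $I$ and $\mu_b$ (it may contain $\mu_b$ as an endpoint), and $w_b(J)>0$.
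\end{itemize}
\end{Lemma}

\begin{Proof}
We may assume $X_t>0$, so that $0<g<1$.

$(i)$ Let $P$ be the true density of the reward of $A_t$, and $Q$ the density predicted by the posterior restricted to $G$. By Bayes' rule, $X_{t+1}=X_tQ/P$. With $M=(1-g)P+gQ$, this reads $g_s(X_{t+1})=gQ/M$. Since
\[
PQ=M^2+(1-2g)M(Q-P)-g(1-g)(Q-P)^2,
\]
we obtain
\begin{equation}\label{eqId}
\int P\,\frac{gQ}{M}=g-g^2(1-g)\int\frac{(Q-P)^2}{M}.
\end{equation}
By the Cauchy--Schwarz inequality, the last integral is at least $(\int|Q-P|)^2$. If $A_t=b$, then the means of $P$ and $Q$ differ by at least $d$. The rewards are in $[0,1]$, so $\int|Q-P|\geq2d$.

$(ii)$ The process changes only if $A_t=b$. Let $\alpha$ and $\beta$ be the posterior means on $I$ and on $J$. By symmetry, assume $\alpha+d\leq\beta\leq\mu_b$. Reward $1$ multiplies $X_t$ by $\alpha/\beta$, and reward $0$ multiplies it by the larger factor $(1-\alpha)/(1-\beta)$. (If $\beta=1$, then $\mu_b=1$ and reward $0$ does not occur.) Hence the expectation of $g_s(X_{t+1})$ does not decrease if the true mean $\mu_b$ is replaced by $\beta$. Now apply (\ref{eqId}) to the Bernoulli distributions $P$ and $Q$ with means $\beta$ and $\alpha$.
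\end{Proof}

Taking $G=\Theta\setminus\{\th_0\}$, $d=0$ and $s=1$ gives $\Prob(\th_t\neq\th_0)=\E g_1(X_t)\leq g_1(x)=1-p$. Thus we always have
\begin{equation}\label{eqTrivial}
R_T\leq(1-p)T.
\end{equation}

The next lemma is our main tool. Its first assertion says that the odds remain near a level $s$ for about $d^{-2}$ informative observations, and that a high level is reached only with probability about $X_1/s$. The other two assertions sum this over all levels. Here and below, $z\log(1+c/z)$ is taken to be $0$ for $z=0$. Note that this function is increasing in $z$.

\begin{Lemma}\label{lemCount}
Let $(X_t)$ be $d$-separated at $b$ with $d>0$, and let $E_1,\ldots,E_T$ be events.
\begin{itemize}
\item[$(i)$] For each $s>0$, the expected number of rounds with $A_t=b$ and $s\leq X_t<2s$ is at most $2d^{-2}\min\{1,X_1/s\}$.
\item[$(ii)$] If $E_t\subset\{A_t=b\}$ and $\Prob(E_t|H_t)\leq X_t$ for all $t$, then
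\[
\sum_{t=1}^T\Prob(E_t)\leq\frac{9}{d^2}\log\big(1+Td^2X_1\big).
\]
\item[$(iii)$] If $\Prob(E_t|H_t)\leq X_t\cdot\Prob(A_t=b|H_t)$ for all $t$, then
\[
\sum_{t=1}^T\Prob(E_t)\leq\frac{16X_1}{d^2}\log\Big(1+\frac{Td^2}{X_1}\Big).
\]
\end{itemize}
\end{Lemma}

\begin{Proof}
$(i)$ If $s\leq X_t<2s$, then $\frac12\leq g<\frac23$ and $g^2(1-g)\geq\frac18$. Sum (\ref{eqSep}) over $t$ and use $g_s(X_1)\leq\min\{1,X_1/s\}$.

For the remaining parts we may assume $X_1>0$. We need the estimates
\begin{equation}\label{eqGeo}
\min\{1,z\}\leq\log(1+z)\quad\mbox{and}\quad\sum_{j\geq0}\min\{1,2^{-j}z\}\leq4\log(1+z)
\end{equation}
for $z\geq0$. The first holds by concavity. The sum in the second equals $2z$ for $z\leq1$, and it is at most $\log z+3$ for $z>1$.

$(ii)$ Let $s_0=1/(Td^2)$ and $z=X_1/s_0$. Apply $(i)$ with $s=2^js_0$ for all $j\geq0$. By (\ref{eqGeo}), the rounds with $X_t\geq s_0$ contribute at most $8d^{-2}\log(1+z)$. The other rounds contribute at most
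\[
\sum_t\E\min\{X_t,s_0\}\leq T\min\{X_1,s_0\}=d^{-2}\min\{z,1\}.
\]

$(iii)$ Let $s_1=Td^2$ and $z=s_1/X_1$. By Markov's inequality, the rounds with $X_t\geq s_1$ contribute at most $T\min\{1,X_1/s_1\}=X_1d^{-2}\min\{1,z\}$. For $j\geq1$ and $s=2^{-j}s_1$, the rounds with $s\leq X_t<2s$ contribute at most $2s$ times the bound in $(i)$, that is,
\[
4X_1d^{-2}\min\{1,2^{-j}z\}.
\]
Rounds with $X_t=0$ contribute nothing. The assertion follows from (\ref{eqGeo}).
\end{Proof}

\section{Lower Bound}\label{secLB}

Both kinds of false models already occur in a very small Bernoulli class. Let $0<\Delta\leq\frac14$ and $1\leq m\leq K-1$. In the model $\eta_0$, arm $1$ has mean $\frac12$ and all other arms have mean $\frac12-\Delta$. For $1\leq i\leq m$, the model $\eta_i$ is obtained from $\eta_0$ by raising the mean of arm $i+1$ to $\frac12+\Delta$.

\begin{Prop}\label{propLB}
Let $\Theta=\{\eta_0,\ldots,\eta_m\}$.
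\begin{itemize}
\item[$(i)$] If $\eta_0$ is true and has weight $p$, and the other weights are equal, then
\[
R_T\geqm\min\Big\{T\Delta,\ \frac m\Delta\log\Big(1+\frac{T\Delta^2x}{m}\Big)\Big\}.
\]
\item[$(ii)$] If $m=1$, and $\eta_1$ is true and has weight $p\leq\frac12$, then
\[
R_T\geqm\frac x\Delta\log\Big(1+\frac{T\Delta^2}{x}\Big).
\]
\end{itemize}
\end{Prop}

\begin{Proof}
$(i)$ Let $N=R_T/\Delta>0$ be the expected number of pulls of arms other than $1$. Let $\kappa$ be the Kullback--Leibler divergence (in nats) between the Bernoulli distributions with means $\frac12-\Delta$ and $\frac12+\Delta$. Then $8\Delta^2\leq\kappa\leq22\Delta^2$. Put $y=\kappa N/m$.

Fix $t\leq T$. The posterior odds against $\eta_0$ are $xY$, where $Y$ is the average of the $m$ likelihood ratios $Y_i$ of $\eta_i$ to $\eta_0$ on $H_t$. We have $\E Y=1$. By the chain rule, $\E[-\ln Y_i]$ equals $\kappa$ times the expected number of pulls of arm $i+1$ before round $t$. So Jensen's inequality gives $\E[Y-1-\ln Y]\leq y$. The variable $Y-1-\ln Y$ is nonnegative, and it exceeds $2y$ if $Y\leq e^{-1-2y}$. Hence $Y>e^{-1-2y}$ with probability at least $\frac12$.

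Arm $1$ is avoided with conditional probability $xY/(1+xY)\geq\frac12\min\{1,xY\}$. Summing over $t$, we get
\[
N\geq\tfrac T4\min\{1,\,xe^{-1-2y}\}.
\]
Either $N\geq T/4$, and we are done, or
\[
e\,(e^{3y}-1)\geq y\,e^{1+2y}\geq\frac{\kappa Tx}{4m}.
\]
In the latter case $y\geqm\log(1+T\Delta^2x/m)$, which is the assertion.

$(ii)$ We use a symmetry that also appears in \cite{LL16}. Both $w(\eta_1)\E_{\eta_1}\pi_t(\eta_0)$ and $w(\eta_0)\E_{\eta_0}\pi_t(\eta_1)$ equal the prior expectation of $\pi_t(\eta_0)\pi_t(\eta_1)$. Every mistake costs $\Delta$ in both models. Thus the regret under $\eta_1$ is exactly $x$ times the regret under $\eta_0$. Apply $(i)$ to the latter, with $1/x$ in place of $x$. Since $x\geq1$, the second term of the minimum is at most $2T\Delta$.
\end{Proof}

\begin{Cor}\label{corLB}
For all $T\geq1$, $K\geq2$ and $p\in(0,1)$, there is a Bernoulli class with at most $K$ models for which $R_T\geqm\Phi(T,K,p)$.
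\end{Cor}

\begin{Proof}
Let $m=K-1$ and $L=\log\frac1p=\log(1+x)$.

If $x\leq1$, then $\Phi\eqm\min\{Tx,\sqrt{mTx}\}$. Use $(i)$ with $\Delta=\min\{\frac14,\sqrt{m/(Tx)}\}$. Then $T\Delta^2x/m\leq1$, and (\ref{eqGeo}) gives $R_T\geqm T\Delta x\eqm\Phi$.

If $x>1$, first use $(i)$ with $\Delta=\min\{\frac14,\sqrt{mL/T}\}$. The number $z=T\Delta^2/m$ is at most $L$, which implies $\log(1+zx)\geq z$. So $R_T\geqm T\Delta\eqm\min\{T,\sqrt{KTL}\}$. Then use $(ii)$ with $\Delta=\min\{\frac14,\sqrt{x/T}\}$, which gives $R_T\geqm\min\{T,\sqrt{Tx}\}$. The larger of these two bounds has order $\Phi$.
\end{Proof}

For $K=2$, this recovers the lower bounds of \cite{LL16}.

\section{Upper Bounds}\label{secUB}

We now show that no arrangement of the false models is worse than the two just considered. A model that recommends a suboptimal arm $a$ must be wrong by $\Delta_a/2$ about arm $a$ or about arm $1$. Models of the first kind are grouped by their arm. Models of the second kind are grouped into dyadic shells, whatever their arm is. In each group all errors have the same sign, so they cannot cancel in the mixture, and the group behaves like a single model.

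\begin{Def}\label{defShell}\upshape
Let $\eps_k=2^{-k}$. For an arm with $\Delta_a>0$, let $k(a)\geq1$ be given by $\eps_{k(a)}<\Delta_a\leq2\eps_{k(a)}$. Define
\begin{align*}
O_a&=\big\{\th:\ a(\th)=a,\ \mu_a(\th)\geq\mu_a+\tfrac12\Delta_a\big\},\\
U_k&=\bigcup_{a:\,k(a)=k}\big\{\th:\ a(\th)=a,\ \mu_a(\th)<\mu_a+\tfrac12\Delta_a\big\},
\end{align*}
and the relative weights $o_a=w(O_a)/p$ and $u_k=w(U_k)/p$.
\end{Def}

These sets are disjoint and do not contain $\th_0$, so $\sum_ao_a+\sum_ku_k\leq x$.

\begin{Theorem}\label{thShell}
For every countable class, every prior and every $\Delta\geq0$,
\[
R_T\leq T\Delta+36\sum_{a:\,\Delta_a>\Delta}\frac{\log(1+T\Delta_a^2\,o_a)}{\Delta_a}
+128\sum_{k=1}^\infty\frac{u_k}{\eps_k}\log\Big(1+\frac{T\eps_k^2}{u_k}\Big).
\]
\end{Theorem}

\begin{Proof}
The rounds with $\Delta_{A_t}\leq\Delta$ cost at most $T\Delta$ together. In any other round, $\th_t$ lies in some $O_a$ with $\Delta_a>\Delta$ or in some $U_k$.

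By Lemma \ref{lemSep} $(i)$, the process $X_t=\pi_t(O_a)/\pi_t(\th_0)$ is $\frac12\Delta_a$-separated at $a$. The event $\th_t\in O_a$ implies $A_t=a$, and its conditional probability is $\pi_t(O_a)\leq X_t$. By Lemma \ref{lemCount} $(ii)$, it occurs in expectation at most $36\Delta_a^{-2}\log(1+T\Delta_a^2o_a)$ times. Each occurrence costs $\Delta_a$.

If $\th\in U_k$ and $a=a(\th)$, then
\[
\mu_1(\th)\leq\mu_a(\th)<\mu_a+\tfrac12\Delta_a=\mu_1-\tfrac12\Delta_a<\mu_1-\tfrac12\eps_k.
\]
So $X_t=\pi_t(U_k)/\pi_t(\th_0)$ is $\frac12\eps_k$-separated at arm $1$. Since $\th_0$ recommends arm $1$,
\[
\Prob(\th_t\in U_k|H_t)=X_t\,\pi_t(\th_0)\leq X_t\cdot\Prob(A_t=1|H_t).
\]
By Lemma \ref{lemCount} $(iii)$, this event occurs in expectation at most $64u_k\eps_k^{-2}\log(1+T\eps_k^2/u_k)$ times. Each occurrence costs at most $2\eps_k$.
\end{Proof}

For a fixed problem the bound is logarithmic in $T$. By Proposition \ref{propLB}, each of the two sums is attained within a constant factor, as long as it is below the trivial bound. In particular, the coefficient of $\log T$ can really be proportional to $1/p$. We can now prove the main result.

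\begin{Theorem}\label{thMain}
For every countable class and every prior, $R_T\leqm\Phi(T,K,p)$. Hence the supremum of $R_T$ over all classes and priors with $w(\th_0)=p$ has the exact order $\Phi(T,K,p)$.
\end{Theorem}

\begin{Proof}
In view of (\ref{eqTrivial}) and Corollary \ref{corLB}, it suffices to bound the terms in Theorem \ref{thShell} by the two square roots in (\ref{eqPhi}).

Consider the sum over the shells. With $u_k\leq x$ and $z_k=\eps_k\sqrt{T/x}$, it is at most
\[
\sqrt{Tx}\,\sum_k\frac{\log(1+z_k^2)}{z_k}\ \leqm\ \sqrt{Tx}\,\sum_k\min\{z_k,z_k^{-1/2}\}\ \leqm\ \sqrt{Tx},
\]
because the $z_k$ form a geometric sequence with ratio $\frac12$.

For the sum over the arms, let $L=\log\frac1p$. If $p\geq\frac12$, choose $\Delta=0$. From $\log(1+z^2)\leq2z$ we see that the sum is at most $2\sum_a\sqrt{To_a}\leq2\sqrt{KTx}$. Moreover $x\leq L$ in this case.

If $p<\frac12$, choose $\Delta=\sqrt{KL/T}$, so that $T\Delta=\sqrt{KTL}$. For $\Delta_a>\Delta$,
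\[
\frac{\log(1+T\Delta_a^2o_a)}{\Delta_a}\leq\frac{\log(1+KLo_a)+2\log(\Delta_a/\Delta)}{\Delta_a}\leq\frac{\log(1+KLo_a)+2}{\Delta}.
\]
By concavity, $\sum_a\log(1+KLo_a)\leq K\log(1+L/p)\leq3KL$. So the sum is at most $5KL/\Delta=5\sqrt{KTL}$.
\end{Proof}

For $K=2$ we have $\log\frac1p\leq2x$, and the bound becomes $R_T\leqm\sqrt{T(1-p)/p}$. This is the conjecture of Liu and Li for both bad and good priors.

\section{Evenly Spread Weights}\label{secESW}

Suppose that the mean of each arm is drawn independently from a grid with $n$ points. Then $p=n^{-K}$, and Theorem \ref{thMain} says very little. But now there are many false models close to the truth, and these are as useful as the truth itself. As in \cite{PH06}, we therefore compare each shell with an interval inside it.

In this section the rewards are Bernoulli. The means have independent priors $w_a$, which are arbitrary distributions on $[0,1]$ and need not have atoms. The algorithm draws a mean for each arm from its posterior, and plays an arm with the largest draw. As before, arm $1$ is a best arm.

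\begin{Def}\label{defNested}\upshape
For $0\leq j\leq k$ and each suboptimal arm $a$, let
\begin{align*}
I_{a,j}&=[\mu_a+\tfrac12\eps_j,\ \mu_a+\eps_j],& J_{a,k}&=[\mu_a,\ \mu_a+\tfrac14\eps_k],\\
I_{1,j}&=[\mu_1-\eps_j,\ \mu_1-\tfrac12\eps_j],& J_{1,k}&=[\mu_1-\tfrac14\eps_k,\ \mu_1].
\end{align*}
For $j\leq k(a)$ put $r_{a,j}=w_a(I_{a,j})/w_a(J_{a,k(a)})$. For each $k$ of the form $k(a)$ and $j\leq k$, put $s_{j,k}=w_1(I_{1,j})/w_1(J_{1,k})$. We assume that these denominators are positive.
\end{Def}

\begin{Theorem}\label{thNested}
Let $\Delta\geq0$, let $S$ be the set of arms with $\Delta_a>\Delta$, and $k(S)=\{k(a):a\in S\}$. Then
\begin{align*}
R_T\ \leqm\ T\Delta&+\sum_{a\in S}\ \sum_{j=0}^{k(a)}\frac{\eps_{k(a)}}{\eps_j^2}\log\big(1+T\eps_j^2r_{a,j}\big)\\
&+\sum_{k\in k(S)}\ \sum_{j=0}^k\frac{\eps_k\,s_{j,k}}{\eps_j^2}\log\Big(1+\frac{T\eps_j^2}{s_{j,k}}\Big).
\end{align*}
\end{Theorem}

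The proof is given in the appendix. A distant shell has a large relative weight, but it is also refuted quickly. If weight is roughly proportional to length, the second effect dominates.

\begin{Cor}\label{corEven}
Assume that $s_{j,k}\leq B\,2^{k-j}$ and $r_{a,j}\leq B'2^{k(a)-j}$ for all indices, where $B,B'\geq1$. Then
\[
R_T\leqm\sqrt{BT}+\sqrt{KT\log(KB')}.
\]
\end{Cor}

\begin{Proof}
Substitute $j=k-i$ in Theorem \ref{thNested}. For an arm with $k(a)=k$, the first inner sum is at most
\[
\frac1{\eps_k}\sum_{i\geq0}4^{-i}\log\big(1+8^iB'T\eps_k^2\big)\leqm\frac{\log(2+B'T\eps_k^2)}{\eps_k}.
\]
The second inner sum is at most
\[
\frac B{\eps_k}\sum_{i\geq0}2^{-i}\log\Big(1+\frac{2^iT\eps_k^2}B\Big)\leqm\frac B{\eps_k}\log\Big(2+\frac{T\eps_k^2}B\Big).
\]
Let $\Delta>0$. All scales in $k(S)$ satisfy $\eps_k>\Delta/2$. Doubling $\eps_k$ halves the prefactors and adds at most $2$ to the logarithms. Therefore
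\[
R_T\leqm T\Delta+\frac K\Delta\log(2+B'T\Delta^2)+\frac B\Delta\log\Big(2+\frac{T\Delta^2}B\Big).
\]
Choose $\Delta$ such that $T\Delta^2=B+KL$, where $L=\log(KB')$. Then
\[
K\log(2+B'T\Delta^2)\leq K\log(2+B'KL)+K\log\Big(1+\frac B{KL}\Big)\leqm KL+B,
\]
and $B\log(2+T\Delta^2/B)\leqm T\Delta^2$. So $R_T\leqm T\Delta$.
\end{Proof}

Here are three cases where the assumption is easy to check. Note that the intervals $J$ in Definition \ref{defNested} are contained in $[0,1]$.
\begin{enumerate}
\item Each $w_a$ has a density between $1/c$ and $c$. Then $B=B'=2c^2$ will do, for all true means.
\item Each $w_a$ is uniform on $\{0,\frac1n,\ldots,1\}$, and the true means are grid points. A shell of index $j$ contains no grid point if $n\eps_j<1$, and at most $\frac32n\eps_j$ otherwise. An inner interval of index $k$ contains at least $n\eps_k/4$. So $B=B'=6$, and $R_T\leqm\sqrt{KT\log K}$ for every $n$.
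\item Each $w_a$ has an atom $p_a$ at the true mean. Then $B=1/p_1$ and $B'=\max_a1/p_a$ will do. Only the weight of the best arm's mean enters polynomially, although $p=\prod_ap_a$.
\end{enumerate}
The rate $\sqrt{KT\log K}$ is the one known for conjugate priors \cite{AG13,JYXX23}.

\section{The General Case}\label{secGC}

The order $p^{-1/2}$ is not tied to bandits with few arms. Let $\Theta$ again be countable, and allow any countable set of actions. An action yields an observation, which determines a reward in $[0,1]$. The distribution of the observation may depend on the model, the action and the history. This covers linear bandits, and episodic reinforcement learning with policies as actions.

Given $H_t$, let $f_\th(a)$ be the mean reward of action $a$ in model $\th$, and let $a(\th)$ maximize it. Regret is measured in each round against $a^*=a(\th_0)$. Write $\bar f=\sum_\th\pi_t(\th)f_\th$ and $q(a)=\Prob(A_t=a|H_t)$. The regret that the posterior expects in round $t$ is
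\[
\rho_t=\sum_\th\pi_t(\th)f_\th(a(\th))-\sum_aq(a)\bar f(a).
\]
The information-theoretic analysis of \cite{RV16} proceeds by bounding
\[
G=\E_w\sum_{t=1}^T\rho_t^2,
\]
where $\E_w$ means that the model is drawn from the prior. For example, for a linear bandit in dimension $D$ with $K$ arms, it gives $G\leq\frac12D\ln K$. The Bayesian regret is then at most $\sqrt{GT}$, which implies $R_T\leq\sqrt{GT}/p$. Each such bound can be improved as follows.

\begin{Theorem}\label{thGeneral}
In the general setting, $R_T\leq\sqrt{GT/p}+\sqrt{8T(1-p)/p}$.
\end{Theorem}

\begin{Proof}
Let $\pi=\pi_t(\th_0)$ and $X_t=(1-\pi)/\pi$. Let $d(a)$ be the total variation distance between the true distribution of the observation and the one predicted by the posterior restricted to $\Theta\setminus\{\th_0\}$. (Put $d(a)=0$ if $\pi=1$.) Then $|\bar f(a)-f_{\th_0}(a)|\leq(1-\pi)d(a)$. Define $D_t^2=\sum_aq(a)d(a)^2$. Since $q(a^*)\geq\pi$, we have $d(a^*)\leq D_t/\sqrt\pi$.

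The first sum in $\rho_t$ is at least $\bar f(a^*)$. Hence the conditional regret of round $t$ is at most
\begin{align*}
&\rho_t+f_{\th_0}(a^*)-\bar f(a^*)+\sum_aq(a)\big(\bar f(a)-f_{\th_0}(a)\big)\\
&\qquad\leq\ \rho_t+(1-\pi)\Big(\frac{D_t}{\sqrt\pi}+D_t\Big)\ \leq\ \rho_t+2D_t\sqrt{X_t}.
\end{align*}
Densities at total variation distance $d$ satisfy $\int\sqrt{PQ}\leq1-\frac12d^2$. So Bayes' rule gives
\[
\E\big[\sqrt{X_{t+1}}\,\big|\,H_t\big]\leq\sqrt{X_t}\,\big(1-\tfrac12D_t^2\big).
\]
It follows that $\sum_t\E\sqrt{X_t}\leq T\sqrt x$ and $\sum_t\E\big[D_t^2\sqrt{X_t}\big]\leq2\sqrt x$. By the Cauchy--Schwarz inequality, $\sum_t\E\big[D_t\sqrt{X_t}\big]\leq\sqrt{2Tx}$.

Finally, $p\,\E\sum_t\rho_t^2\leq G$, because $\E_w$ is a mixture in which $\E$ has weight $p$. Thus $\sum_t\E\rho_t\leq\sqrt{GT/p}$.
\end{Proof}

\section{Discussion and Conclusions}\label{secDC}

We have found the exact price that Thompson sampling pays for a given prior weight of the true model (Theorem \ref{thMain}). In terms of the description length $\log(1/p)$, it has a linear part and an exponential part, both under a square root. The linear part is paid for each arm and resembles the loss of a Bayes mixture. The exponential part is paid once and resembles the loss of MDL. Theorem \ref{thShell} shows that the exponential part is caused only by models that underrate the best arm. If the weights are independent and evenly spread, it disappears (Corollary \ref{corEven}).

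Two questions remain. First, Theorem \ref{thNested} uses the independence of the arms. We do not know which local weight ratios govern the regret for correlated priors without an atom at the truth. Second, in Theorem \ref{thGeneral} the size $G$ of the problem and the factor $1/p$ still multiply, whereas in Theorem \ref{thMain} they do not. It is open whether a bound of the additive form holds for linear bandits, with the dimension in place of the number of arms.

\appendix
\section{Proof of Theorem \ref{thNested}}

The posterior is the product of its marginals $\pi_{t,a}$. So given $H_t$, the draws $\th_{t,a}$ of the different arms are independent. The arms outside $S$ cost at most $T\Delta$. Suppose that an arm $a\in S$ is played in round $t$, and let $k=k(a)$. This costs at most $2\eps_k$. We distinguish two cases.

\medskip\noindent{\bf Case 1:} $\th_{t,a}\geq\mu_a+\frac12\eps_k$. Then for some $0\leq j\leq k$, the event
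\[
E_t=\{A_t=a,\ \th_{t,a}\in I_{a,j}\}
\]
occurs. The intervals $I_{a,j}$ and $J_{a,k}$ have distance at least $\frac14\eps_j$. By Lemma \ref{lemSep} $(ii)$, the process $X_t=\pi_{t,a}(I_{a,j})/\pi_{t,a}(J_{a,k})$ is $\frac14\eps_j$-separated at $a$. It starts at $r_{a,j}$, and $\Prob(E_t|H_t)\leq X_t$. Lemma \ref{lemCount} $(ii)$ gives
\[
\sum_t\Prob(E_t)\leqm\eps_j^{-2}\log\big(1+T\eps_j^2r_{a,j}\big).
\]
Multiplying by $2\eps_k$ and summing over $a$ and $j$ yields the first double sum.

\medskip\noindent{\bf Case 2:} $\th_{t,a}<\mu_a+\frac12\eps_k$. Since $\Delta_a>\eps_k$ and $a$ has the largest draw, all draws are below $\mu_1-\frac12\eps_k$. So for some $0\leq j\leq k$, the event $E_t=\{\th_{t,1}\in I_{1,j}\}\cap F_t$ occurs, where
\[
F_t=\{\th_{t,b}<\mu_1-\tfrac12\eps_k\mbox{ for all }b\neq1\}.
\]
This event depends on $j$ and $k$, but not on $a$. The process $X_t=\pi_{t,1}(I_{1,j})/\pi_{t,1}(J_{1,k})$ is $\frac14\eps_j$-separated at arm $1$ and starts at $s_{j,k}$. If $F_t$ occurs and $\th_{t,1}\in J_{1,k}$, then arm $1$ is played. By independence,
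\[
\Prob(E_t|H_t)=X_t\,\pi_{t,1}(J_{1,k})\,\Prob(F_t|H_t)\leq X_t\cdot\Prob(A_t=1|H_t).
\]
Lemma \ref{lemCount} $(iii)$ gives
\[
\sum_t\Prob(E_t)\leqm s_{j,k}\,\eps_j^{-2}\log\big(1+T\eps_j^2/s_{j,k}\big).
\]
Multiplying by $2\eps_k$ and summing over $k\in k(S)$ and $j$ yields the second double sum. \hfill$\Box$

\end{document}
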